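\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[hmargin=3.0cm,bmargin=2.9cm,tmargin=3.4cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Eff}{eff\,deg}
\newcommand{\Part}{\mathcal{P}}
\newcommand{\LR}[1]{\mathcal{L}^{#1}_k}

\title[Limits of Robin partitions of metric graphs]{An elementary proof of the Cheeger and Dirichlet limits of Robin minimal partitions of metric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kennedy and Ribeiro proved that the Robin spectral minimal $k$-partitions of a compact metric graph subconverge to a $k$-Cheeger cut as the Robin parameter $\alpha$ tends to $0$, and to a Dirichlet minimal partition as $\alpha \to \infty$, and that the suitably normalised minimal energies converge. We give a short, self-contained proof. Truncating a function at its smallest and at its largest boundary value shows that the reciprocals of the energy functionals converge uniformly on the set of all partitions. This yields explicit error bounds, of optimal order $\alpha$ and $1/\alpha$ respectively, which depend only on the total length of the graph. It also reduces the existence of minimisers for all three problems to a single semicontinuity lemma.
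\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Suppose that a compact metric graph $\Gamma$ is to be divided into $k \geq 2$ connected pieces $\Omega_1,\ldots,\Omega_k$. A geometric criterion for a good division, which goes back to Cheeger \cite{Ch70}, is that the largest of the ratios $|\partial\Omega_i|/|\Omega_i|$ be as small as possible; see \cite{BoPa18} for domains and \cite{Ma22} for metric graphs. An analytic criterion asks the same of the first Laplacian eigenvalues of the pieces. This leads to \emph{spectral minimal partitions}, studied on metric graphs for Dirichlet conditions in \cite{BBRS12,KeKuLeMu21}, and on domains for sums of Robin eigenvalues in \cite{BuFrGi18}.

Robin conditions connect the two criteria. On a fixed piece $\Omega$, the first Robin eigenvalue $\lambda_1^\alpha(\Omega)$ behaves like $\alpha|\partial\Omega|/|\Omega|$ as $\alpha \to 0$, and tends to the Dirichlet eigenvalue $\lambda_1^D(\Omega)$ as $\alpha \to \infty$. The main theorem of Kennedy and Ribeiro \cite[Theorem~3.4]{KeRi23} states that both limits commute with minimisation over partitions. The difficulty is that the optimal pieces move with $\alpha$, so that asymptotics for fixed $\Omega$ do not suffice.

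The proof in \cite{KeRi23}, which is the only one we know of, encloses the moving pieces in fixed larger subgraphs and compares eigenvalues by domain monotonicity. It draws on analytic perturbation theory, a Hadamard formula, the theory of graphs with shrinking edges \cite{BeLaSu19}, a Faber--Krahn inequality \cite{KaKuTK16}, and the abstract existence theorem of \cite{KeKuLeMu21}.

Here we will replace the asymptotics by the inequalities
\begin{equation}
\label{eq:intro}
    0 \leq \frac{1}{\lambda_1^\alpha(\Omega)} - \frac{|\Omega|}{\alpha|\partial\Omega|} \leq |\Omega|^2,
    \qquad
    0 \leq \frac{1}{\lambda_1^\alpha(\Omega)} - \frac{1}{\lambda_1^D(\Omega)} \leq \frac{|\Omega|}{\alpha},
\end{equation}
both of which come from one application of the Cauchy--Schwarz inequality. Since $|\Omega| \leq |\Gamma|$, the errors are bounded independently of the piece. The convergence of the minimal energies is then immediate, with rates, and the Robin minimisers form minimising sequences for the two limit problems. What remains is to show that minimising sequences subconverge to minimisers. We do this directly, by the Bolzano--Weierstrass theorem and a test function. Thanks to \eqref{eq:intro}, lower semicontinuity only has to be checked for the Robin problem. None of the tools listed above is needed, and we recover the existence theorems of \cite{KeRi23} along the way.

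Bounds of the form \eqref{eq:intro} have a long history on domains, going back to Sperb \cite{Sp72} and Kuttler \cite{Ku73}; see \cite[Section~3.2]{GaPi24} for a recent version. There one splits a function into a harmonic part and a part vanishing on the boundary, and the constant is the solution of an auxiliary variational problem. Our proof follows the same pattern, with a truncation in place of the harmonic splitting. On graphs, a bound equivalent to $1/\lambda_1^\alpha(\Omega) \leq |\Omega|/\alpha + 4|\Omega|^2/\pi^2$ is derived in the proof of \cite[Lemma~4.3]{KeRi23} and used to stop pieces from vanishing; the point of the first estimate in \eqref{eq:intro} is that it retains the factor $|\partial\Omega|$. The idea of obtaining compactness from the finiteness of the set of combinatorial types is due to \cite{KeKuLeMu21}, and our estimate for effective degrees is the one underlying \cite[Lemma~2.10]{KeRi23}. We prove both in the form we need.

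Section~\ref{sec:cheeger} introduces subgraphs, partitions and Cheeger cuts, and contains the compactness lemma. The main theorems are stated in Section~\ref{sec:robin-smp}. In Section~\ref{sec:robin} we prove \eqref{eq:intro} and the semicontinuity of the Robin eigenvalue. The existence results follow in Section~\ref{sec:existence}, and the limit theorem in Section~\ref{sec:limit}. Appendix~\ref{sec:appendix} deals with a convention in the definition of subgraphs.

\section{Subgraphs, partitions and Cheeger cuts}
\label{sec:cheeger}

We fix an integer $k \geq 2$ and a connected metric graph $\Gamma$ with finitely many edges and finite total length $L$; loops and parallel edges may occur. Each edge $e$ is identified with an interval $[0,\ell_e]$, and a point in the interior of an edge is assigned degree two. The notions below are those of \cite[Section~2]{KeRi23}, written in coordinates.

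\subsection{Subgraphs and effective degree}

A \emph{subgraph} $\Omega$ is a connected metric graph built from finitely many closed intervals of positive length, each contained in some $[0,\ell_e]$, no two of which overlap (that is, share an interior point). Endpoints lying over the same point of $\Gamma$ may, but need not, be glued together; no other gluing is allowed. The subset of $\Gamma$ covered by the intervals is the \emph{support} of $\Omega$, and $|\Omega|$ is their total length. A vertex $v$ of $\Omega$ lies over a point $\bar v \in \Gamma$, and is called a \emph{descendant} of that point.

Two intervals glued at an interior point of an edge will always be merged into one. Every endpoint other than $0$ and $\ell_e$ is therefore a vertex of degree one in $\Omega$. We call such endpoints \emph{free}.

\begin{definition}
\label{def:boundary}
The \emph{boundary} $\partial\Omega$ is the set of vertices $v$ of $\Omega$ with $\deg_\Omega v < \deg_\Gamma \bar v$. The \emph{effective degree} of a vertex $v$ and the \emph{size of the boundary} are
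\begin{displaymath}
    \Eff_\Omega(v) := \min\{\deg_\Omega v,\ \deg_\Gamma \bar v - \deg_\Omega v\},
    \qquad
    |\partial\Omega| := \sum_{v \in \partial\Omega} \Eff_\Omega(v).
\end{displaymath}
\end{definition}

Thus the effective degree is $0$ outside $\partial\Omega$, at least $1$ on $\partial\Omega$, and exactly $1$ at a free endpoint. Note that $\Omega$ may be cut at an interior point of its support, in which case the descendants of that point belong to $\partial\Omega$. The limits taken in \cite[Section~2.4]{KeRi23} produce such cuts whenever a gap closes up, so they have to be admitted. They do not affect any of the minimal energies; see Appendix~\ref{sec:appendix}.

\subsection{Partitions and their Cheeger energy}

A \emph{$k$-partition} is a family $\Part = (\Omega_1,\ldots,\Omega_k)$ of subgraphs, no two of which have overlapping intervals. It need not cover $\Gamma$. Each $\Omega_i$ has nonempty boundary, for otherwise its support would be open and closed, and hence all of $\Gamma$.

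\begin{definition}
The \emph{Cheeger energy} of a $k$-partition $\Part$ and the \emph{$k$-Cheeger constant} of $\Gamma$ are
\begin{displaymath}
    \Lambda^C(\Part) := \max_{i} \frac{|\partial\Omega_i|}{|\Omega_i|},
    \qquad
    h_k(\Gamma) := \inf_{\Part} \Lambda^C(\Part),
\end{displaymath}
the infimum being over all $k$-partitions. A minimiser is called a \emph{$k$-Cheeger cut}.
\end{definition}

\subsection{Convergence and compactness}

Two subgraphs are \emph{similar} if there are increasing homeomorphisms of the edges $[0,\ell_e]$ which carry the intervals of one onto those of the other and respect the gluing.

\begin{definition}
\label{def:convergence}
For mutually similar subgraphs $\Omega_n$ and a subgraph $\Omega$, we write $\Omega_n \to \Omega$ if
\begin{enumerate}
\item[(1)] the supports converge in Hausdorff distance, and the measure of their symmetric difference with the support of $\Omega$ tends to zero; and
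\item[(2)] any $x,y \in \Omega$ are the limits in $\Gamma$ of points $x_n,y_n \in \Omega_n$ such that $\dist_{\Omega_n}(x_n,y_n) \to \dist_\Omega(x,y)$.
\end{enumerate}
A sequence of $k$-partitions converges to a $k$-partition if this holds for each of the $k$ elements.
\end{definition}

The next lemma says that the only way a subgraph can degenerate without vanishing is by losing some pendant edges.

\begin{lemma}
\label{lem:compact}
Let $\Omega_n$ be subgraphs with $\inf_n |\Omega_n| > 0$. After passing to a subsequence, $\Omega_n \to \Omega$ for some subgraph $\Omega$, and there are embeddings $\varphi_n : \Omega \to \Omega_n$ with the following properties.
\begin{enumerate}
\item[{\bf (a)}] $\varphi_n$ maps each interval $I$ of $\Omega$ affinely onto an interval of $\Omega_n$ whose endpoints converge to those of $I$.
\item[{\bf (b)}] The remaining intervals of $\Omega_n$, which we call \emph{stubs}, have lengths tending to zero. Each joins a free endpoint to $\varphi_n(v)$ for some vertex $v$ of $\Omega$.
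\item[{\bf (c)}] If $s(v)$ is the number of stubs at $\varphi_n(v)$, then
\begin{displaymath}
    \Eff_\Omega(v) \leq \Eff_{\Omega_n}(\varphi_n(v)) + s(v).
\end{displaymath}
\end{enumerate}
\end{lemma}

\begin{proof}
If a subgraph has more than one interval, then by connectedness each of its intervals contains an endpoint, $0$ or $\ell_e$, of its edge. So a subgraph has at most two intervals in each edge, and there are only finitely many similarity classes. We pass to a subsequence along which the $\Omega_n$ are similar and the endpoints of corresponding intervals converge. Declare the stubs to be those intervals whose length tends to zero. Let $\Omega$ consist of the limits of the other intervals, glued as in $\Omega_n$, and define $\varphi_n$ by (a).

Since $\inf_n |\Omega_n| > 0$, not every interval is a stub. A stub is not a whole edge of $\Gamma$, so one of its ends is free. Its other end must meet an interval which is not a stub, since otherwise the stubs meeting there would form a connected component of $\Omega_n$. This proves (b), and shows that $\Omega$ is connected. Conditions (1) and (2) of Definition~\ref{def:convergence} follow from (a) and (b), with $x_n = \varphi_n(x)$ and $y_n = \varphi_n(y)$: the slopes of $\varphi_n$ tend to $1$, and a shortest path from $x_n$ to $y_n$ does not enter a stub.

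For (c), if $\varphi_n(v)$ is a free endpoint, then $\Eff_\Omega(v) \leq \deg_\Omega v = 1 = \Eff_{\Omega_n}(\varphi_n(v))$. Otherwise $v$ and $\varphi_n(v)$ lie over the same vertex of $\Gamma$, of degree $D$ say, and their degrees differ by $s(v)$. The claim follows because $d \mapsto \min\{d,D-d\}$ is $1$-Lipschitz.
\end{proof}

\section{Robin and Dirichlet minimal partitions}
\label{sec:robin-smp}

For a subgraph $\Omega$, let $H^1(\Omega)$ be the space of real functions which are $H^1$ on each interval and continuous on the graph $\Omega$, and let $H^1_0(\Omega)$ consist of those vanishing on $\partial\Omega$. We write $\|\cdot\|$ for the norm of $L^2(\Omega)$ and, for $\alpha > 0$, set
\begin{displaymath}
    B_\Omega(f) := \sum_{v \in \partial\Omega} \Eff_\Omega(v) f(v)^2,
    \qquad
    Q_\alpha(f) := \|f'\|^2 + \alpha B_\Omega(f).
\end{displaymath}
The first Robin and Dirichlet eigenvalues of $\Omega$ are
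\begin{displaymath}
    \lambda_1^\alpha(\Omega) := \inf_{0 \neq f \in H^1(\Omega)} \frac{Q_\alpha(f)}{\|f\|^2},
    \qquad
    \lambda_1^D(\Omega) := \inf_{0 \neq f \in H^1_0(\Omega)} \frac{\|f'\|^2}{\|f\|^2}.
\end{displaymath}
The first infimum is attained, since $H^1(\Omega)$ embeds compactly in $C(\Omega)$. As $Q_\alpha(|f|) = Q_\alpha(f)$, there is a minimiser $\psi \geq 0$ with $\|\psi\| = 1$, which we call a \emph{ground state}.

\begin{definition}
The \emph{Robin} and \emph{Dirichlet energies} of a $k$-partition $\Part = (\Omega_1,\ldots,\Omega_k)$ are
\begin{displaymath}
    \Lambda^\alpha(\Part) := \max_i \lambda_1^\alpha(\Omega_i),
    \qquad
    \Lambda^D(\Part) := \max_i \lambda_1^D(\Omega_i).
\end{displaymath}
Their infima over all $k$-partitions are denoted by $\LR{\alpha}(\Gamma)$ and $\LR{D}(\Gamma)$, respectively.
\end{definition}

The three infima are finite, since one may cut an edge into $k$ pieces. The first of the two theorems below collects \cite[Theorems~2.5 and~3.3]{KeRi23} and their Dirichlet counterpart from \cite[Section~4]{KeKuLeMu21}. The second is \cite[Theorem~3.4]{KeRi23}, with the error bounds \eqref{eq:rate-zero} and \eqref{eq:rate-infinity} added.

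\begin{theorem}[Existence and dependence on $\alpha$]
\label{thm:existence}
Let $\Gamma$ be a compact, connected metric graph and $k \geq 2$.
\begin{enumerate}
\item The infima $h_k(\Gamma)$, $\LR{D}(\Gamma)$ and $\LR{\alpha}(\Gamma)$, $\alpha > 0$, are positive and attained.
\item $\LR{\alpha}(\Gamma)$ is continuous and strictly increasing in $\alpha > 0$.
\end{enumerate}
\end{theorem}

\begin{theorem}[The Cheeger and Dirichlet limits]
\label{thm:limit}
Let $\Gamma$ be a compact, connected metric graph of total length $L$, let $k \geq 2$, and for each $\alpha > 0$ let $\Part^\alpha$ be any $k$-partition minimising $\Lambda^\alpha$.
\begin{enumerate}
\item For all $\alpha > 0$,
\begin{equation}
\label{eq:rate-zero}
    0 \leq \frac{\alpha}{\LR{\alpha}(\Gamma)} - \frac{1}{h_k(\Gamma)} \leq \alpha L^2.
\end{equation}
In particular, $\LR{\alpha}(\Gamma)/\alpha \to h_k(\Gamma)$ as $\alpha \to 0$. If $\alpha_n \to 0$, then a subsequence of $\Part^{\alpha_n}$ converges to a $k$-Cheeger cut.
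\item For all $\alpha > 0$,
\begin{equation}
\label{eq:rate-infinity}
    0 \leq \frac{1}{\LR{\alpha}(\Gamma)} - \frac{1}{\LR{D}(\Gamma)} \leq \frac{L}{\alpha}.
\end{equation}
In particular, $\LR{\alpha}(\Gamma) \to \LR{D}(\Gamma)$ as $\alpha \to \infty$. If $\alpha_n \to \infty$, then a subsequence of $\Part^{\alpha_n}$ converges to a $k$-partition minimising $\Lambda^D$.
\end{enumerate}
\end{theorem}

\begin{remark}
The orders in $\alpha$ cannot be improved. Take $\Gamma = [0,2]$ and $k = 2$. Some element of any partition is an interval of length at most $1$ with a boundary point, so the two halves are optimal for all three problems. Hence $h_2 = 1$, $\mathcal{L}_2^D = \pi^2/4$, and $\mathcal{L}_2^\alpha$ is the smallest positive root of $\sqrt\lambda\tan\sqrt\lambda = \alpha$. The differences in \eqref{eq:rate-zero} and \eqref{eq:rate-infinity} are asymptotic to $\alpha/3$ as $\alpha \to 0$ and to $8/(\pi^2\alpha)$ as $\alpha \to \infty$, respectively.
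\end{remark}

\section{Two properties of the first Robin eigenvalue}
\label{sec:robin}

Both lemmas of this section use the inequality
\begin{equation}
\label{eq:oscillation}
    |f(x) - f(y)| \leq \dist_\Omega(x,y)^{1/2}\,\|f'\| \leq |\Omega|^{1/2}\,\|f'\|,
    \qquad f \in H^1(\Omega),\quad x,y \in \Omega,
\end{equation}
obtained by integrating $f'$ along a shortest path. In particular, if $\partial\Omega \neq \emptyset$, then
\begin{equation}
\label{eq:poincare}
    \lambda_1^D(\Omega) \geq |\Omega|^{-2}.
\end{equation}

\subsection{Uniform bounds in dependence on $\alpha$}

\begin{lemma}
\label{lem:key}
Every subgraph $\Omega$ with $\partial\Omega \neq \emptyset$ satisfies, for all $\alpha > 0$,
\begin{align}
\label{eq:key-zero}
    \frac{|\Omega|}{\alpha|\partial\Omega|} &\leq \frac{1}{\lambda_1^\alpha(\Omega)} \leq \frac{|\Omega|}{\alpha|\partial\Omega|} + |\Omega|^2,\\
\label{eq:key-infinity}
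    \frac{1}{\lambda_1^D(\Omega)} &\leq \frac{1}{\lambda_1^\alpha(\Omega)} \leq \frac{|\Omega|}{\alpha} + \frac{1}{\lambda_1^D(\Omega)}.
\end{align}
\end{lemma}

\begin{proof}
The left-hand inequalities come from testing with constants and with $H^1_0(\Omega)$, respectively. For the right-hand ones, let $0 \leq f \in H^1(\Omega)$. For any $t \geq 0$ we have $f \leq t + (f-t)_+$, and so
\begin{displaymath}
    \|f\| \leq t\,|\Omega|^{1/2} + \|(f-t)_+\|.
\end{displaymath}
We choose $t$ in two ways.
\begin{itemize}
\item If $t = \min_{\partial\Omega} f$, then $t^2 \leq B_\Omega(f)/|\partial\Omega|$. Since $f$ takes the value $t$, \eqref{eq:oscillation} gives $\|(f-t)_+\| \leq |\Omega|\,\|f'\|$.
\item If $t = \max_{\partial\Omega} f$, then $t^2 \leq B_\Omega(f)$. Since $(f-t)_+ \in H^1_0(\Omega)$, we have $\|(f-t)_+\| \leq \lambda_1^D(\Omega)^{-1/2}\|f'\|$.
\end{itemize}
Let $a$ and $b$ be the two summands on the right of \eqref{eq:key-zero} in the first case, and of \eqref{eq:key-infinity} in the second. In either case, the Cauchy--Schwarz inequality in $\mathbb{R}^2$ yields
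\begin{displaymath}
    \|f\| \leq \sqrt{a}\,\sqrt{\alpha B_\Omega(f)} + \sqrt{b}\,\|f'\| \leq \sqrt{a+b}\,\sqrt{Q_\alpha(f)}.
\end{displaymath}
Taking $f$ to be a ground state, we obtain $1 \leq (a+b)\,\lambda_1^\alpha(\Omega)$.
\end{proof}

The reciprocal of the energy of a partition is the minimum of the corresponding reciprocals over its elements, each of which has length at most $L$. Hence, for \emph{every} $k$-partition $\Part$ and every $\alpha > 0$,
\begin{align}
\label{eq:uniform-zero}
    \frac{1}{\Lambda^C(\Part)} &\leq \frac{\alpha}{\Lambda^\alpha(\Part)} \leq \frac{1}{\Lambda^C(\Part)} + \alpha L^2,\\
\label{eq:uniform-infinity}
    \frac{1}{\Lambda^D(\Part)} &\leq \frac{1}{\Lambda^\alpha(\Part)} \leq \frac{1}{\Lambda^D(\Part)} + \frac{L}{\alpha}.
\end{align}

\subsection{Lower semicontinuity for fixed $\alpha$}

\begin{lemma}
\label{lem:lsc}
For the subsequence $\Omega_n \to \Omega$ of Lemma~\ref{lem:compact} and every $\alpha > 0$,
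\begin{displaymath}
    \lambda_1^\alpha(\Omega) \leq \liminf_{n\to\infty} \lambda_1^\alpha(\Omega_n).
\end{displaymath}
\end{lemma}

\begin{proof}
Let $\psi_n$ be a ground state of $\Omega_n$. The numbers $\|\psi_n'\|^2 \leq \lambda_1^\alpha(\Omega_n) \leq \alpha|\partial\Omega_n|/|\Omega_n|$ are bounded, because similar subgraphs have boundaries of equal size. Since $\min\psi_n \leq |\Omega_n|^{-1/2}$, it follows from \eqref{eq:oscillation} that the $\psi_n$ are uniformly bounded, and that the values of $\psi_n^2$ at the two ends of a stub differ by $o(1)$.

We use $g_n := \psi_n \circ \varphi_n \in H^1(\Omega)$ as a test function. The slopes of $\varphi_n$ tend to $1$ and the integral of $\psi_n^2$ over the stubs tends to $0$, so
\begin{displaymath}
    \|g_n\|^2 = 1 + o(1), \qquad \|g_n'\|^2 \leq \|\psi_n'\|^2 + o(1).
\end{displaymath}
By Lemma~\ref{lem:compact}(c), with sums over the vertices $v$ of $\Omega$,
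\begin{displaymath}
    B_\Omega(g_n) \leq \sum_v \Eff_{\Omega_n}(\varphi_n(v))\,\psi_n(\varphi_n(v))^2 + \sum_v s(v)\,\psi_n(\varphi_n(v))^2 = B_{\Omega_n}(\psi_n) + o(1).
\end{displaymath}
Indeed, the second sum is, up to $o(1)$, the sum of $\psi_n^2$ over the free ends of the stubs, and these have effective degree $1$. Altogether, $\lambda_1^\alpha(\Omega) \leq Q_\alpha(g_n)/\|g_n\|^2 \leq \lambda_1^\alpha(\Omega_n) + o(1)$.
\end{proof}

\section{Minimising sequences: Proof of Theorem~\ref{thm:existence}}
\label{sec:existence}

Part (1) is contained in the following statement, which will also serve for Theorem~\ref{thm:limit}.

\begin{proposition}
\label{prop:minimising}
Let $\Lambda$ be $\Lambda^C$, $\Lambda^D$ or $\Lambda^\beta$ for some $\beta > 0$. Then $\inf\Lambda > 0$, and any sequence of $k$-partitions $\Part_n$ with $\Lambda(\Part_n) \to \inf\Lambda$ has a subsequence converging to a $k$-partition which minimises $\Lambda$.
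\end{proposition}

\begin{proof}
By $|\partial\Omega| \geq 1$, \eqref{eq:poincare} and \eqref{eq:key-zero}, respectively, there is in each of the three cases a constant $C$ such that
\begin{displaymath}
    \frac{1}{\Lambda(\Part)} \leq C \min_i |\Omega_i|
\end{displaymath}
for all $\Part = (\Omega_1,\ldots,\Omega_k)$. Hence $\inf\Lambda > 0$, and the lengths of the elements of $\Part_n$ are bounded away from zero. Applying Lemma~\ref{lem:compact} $k$ times, we obtain a subsequence along which all $k$ elements converge. Limits of non-overlapping intervals do not overlap, so the limit $\Part$ is a $k$-partition. By Lemma~\ref{lem:lsc},
\begin{displaymath}
    \limsup_{n\to\infty} \frac{1}{\Lambda^\alpha(\Part_n)} \leq \frac{1}{\Lambda^\alpha(\Part)}
    \qquad \text{for every } \alpha > 0.
\end{displaymath}
Taking $\alpha = \beta$ settles the Robin case. In the other two cases, \eqref{eq:uniform-zero} and \eqref{eq:uniform-infinity} turn this into
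\begin{displaymath}
    \limsup_{n\to\infty} \frac{1}{\Lambda^C(\Part_n)} \leq \frac{1}{\Lambda^C(\Part)} + \alpha L^2,
    \qquad
    \limsup_{n\to\infty} \frac{1}{\Lambda^D(\Part_n)} \leq \frac{1}{\Lambda^D(\Part)} + \frac{L}{\alpha},
\end{displaymath}
and we let $\alpha \to 0$ and $\alpha \to \infty$, respectively.
\end{proof}

For part (2), let $0 < \alpha < \beta$. From $Q_\alpha \leq Q_\beta \leq \frac{\beta}{\alpha} Q_\alpha$ we get $\LR{\alpha}(\Gamma) \leq \LR{\beta}(\Gamma) \leq \frac{\beta}{\alpha}\LR{\alpha}(\Gamma)$, which gives continuity. Next, let $\Omega$ be any element of a minimiser $\Part^\beta$ of $\Lambda^\beta$, and let $\psi$ be a ground state of $\Omega$ for the parameter $\beta$. Testing the Euler--Lagrange equation of $\psi$ with the constant $1$ gives
\begin{displaymath}
    \beta\sum_{v \in \partial\Omega} \Eff_\Omega(v)\,\psi(v) = \lambda_1^\beta(\Omega)\int_\Omega \psi \,{\rm d}x > 0.
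\end{displaymath}
Thus $B_\Omega(\psi) > 0$, and $\lambda_1^\alpha(\Omega) \leq Q_\alpha(\psi) < Q_\beta(\psi) = \lambda_1^\beta(\Omega)$. We conclude that $\LR{\alpha}(\Gamma) \leq \Lambda^\alpha(\Part^\beta) < \LR{\beta}(\Gamma)$. \qed

\section{The two limits: Proof of Theorem~\ref{thm:limit}}
\label{sec:limit}

Taking the supremum over all $k$-partitions in \eqref{eq:uniform-zero} and \eqref{eq:uniform-infinity} gives \eqref{eq:rate-zero} and \eqref{eq:rate-infinity}, and with them the convergence of the minimal energies. Applied to $\Part^\alpha$, the same inequalities give
\begin{align*}
    \frac{1}{h_k(\Gamma)} \geq \frac{1}{\Lambda^C(\Part^\alpha)} &\geq \frac{\alpha}{\LR{\alpha}(\Gamma)} - \alpha L^2 \geq \frac{1}{h_k(\Gamma)} - \alpha L^2,\\
    \frac{1}{\LR{D}(\Gamma)} \geq \frac{1}{\Lambda^D(\Part^\alpha)} &\geq \frac{1}{\LR{\alpha}(\Gamma)} - \frac{L}{\alpha} \geq \frac{1}{\LR{D}(\Gamma)} - \frac{L}{\alpha}.
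\end{align*}
So $\Part^{\alpha_n}$ is a minimising sequence for $\Lambda^C$ if $\alpha_n \to 0$, and for $\Lambda^D$ if $\alpha_n \to \infty$. Proposition~\ref{prop:minimising} supplies the convergent subsequences. \qed

\begin{remark}
Theorem~\ref{thm:limit} remains true, with the same constants, if the maximum in the three energies is replaced by an $\ell^p$-norm, $1 \leq p < \infty$, as anticipated in \cite[Remark~3.6]{KeRi23}. The minimum of the reciprocals $x_1,\ldots,x_k$ is then replaced by $F(x) = (\sum_i x_i^{-p})^{-1/p}$. This function is continuous, increasing, homogeneous of degree one and at most $\min_i x_i$. Moreover, $F(x_1+t,\ldots,x_k+t) \leq F(x) + t$ for $t \geq 0$, because
\begin{displaymath}
    \sum_i \partial_i F = \sum_i (F/x_i)^{p+1} \leq \sum_i (F/x_i)^p = 1.
\end{displaymath}
These are the only properties of the minimum used in \eqref{eq:uniform-zero}, \eqref{eq:uniform-infinity} and Proposition~\ref{prop:minimising}.
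\end{remark}

\appendix
\section{On cuts in the interior of the support}
\label{sec:appendix}

Call $x \in \Gamma$ a \emph{slit} of a subgraph $\Omega$ if $x$ is an interior point of the support and has more than one descendant. If $\Omega$ has no slits, then $\partial\Omega$ consists precisely of the descendants of the topological boundary of the support, as in \cite[Section~2.1]{KeRi23}. This smaller class is not closed under the convergence of Definition~\ref{def:convergence}, which is why we have worked with the larger one. The following shows that the limit theorem does not depend on this choice.

\begin{proposition}
The infima $h_k(\Gamma)$, $\LR{D}(\Gamma)$ and $\LR{\alpha}(\Gamma)$ are unchanged if only partitions without slits are admitted, and the first two are attained by such partitions.
\end{proposition}

\begin{proof}
If we close all slits of $\Omega$ by gluing their descendants together, then the support is unchanged, $|\partial\Omega|$ does not increase, and $H^1_0(\Omega)$ does not shrink. This proves the claims about $h_k(\Gamma)$ and $\LR{D}(\Gamma)$.

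For $\LR{\alpha}(\Gamma)$ we open the slits instead. At each slit $x$ of $\Omega$ choose a descendant $v$ of least degree. Then $\deg_\Omega v \leq \frac12\deg_\Gamma x$, and so $\Eff_\Omega(v) = \deg_\Omega v$. Remove from $\Omega$ the open $\varepsilon$-neighbourhood of each chosen $v$. For small $\varepsilon$ this replaces $v$ by $\Eff_\Omega(v)$ free endpoints, changes no other effective degree, and leaves finitely many components, none of which has a slit. The Rayleigh quotient of the restriction of a ground state of $\Omega$ to the union of these components tends to $\lambda_1^\alpha(\Omega)$ as $\varepsilon \to 0$, and on at least one component the quotient is no larger than on the union. Thus each element of a partition contains a subgraph without slits whose eigenvalue exceeds its own by as little as we please.
\end{proof}

In particular, a partition which minimises $\Lambda^\alpha$ among partitions without slits minimises it among all partitions, and Theorem~\ref{thm:limit} applies to it. Closing any slits of the limit gives a minimiser of the limit problem with the same supports and no slits.

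\end{document}
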